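# Approximate Truss Decomposition in Matrix Multiplication Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The $k$-truss of a graph is its largest subgraph in which every edge lies in at least $k$ triangles. The trussness of an edge is the largest $k$ for which the $k$-truss contains it. Peeling computes all trussness values in time $O(m^{3/2})$, which is cubic on dense graphs. Fast matrix multiplication finds the edges of positive trussness in time $\tilde O(n^\omega)$, but it was known to help only for small $k$ or for a constant-factor approximation. Can the whole decomposition be approximated to any fixed accuracy at this cost?

We show that it can. We compute a $(1-\epsilon)$-approximation of the trussness of every edge in time $\tilde O(\epsilon^{-3}\min(n^\omega, m^{2\omega/(\omega+1)}))$, together with subgraphs that certify the reported values. Large trusses are easier. An approximate $k$-truss costs $\tilde O(\epsilon^{-2})$ Boolean matrix products of shape $n\times n/k\times n$, and for constant $\epsilon$ the maximum trussness $t\ge1$ can be approximated in time $\tilde O((n/t)^\omega)$. For constant $\epsilon$, none of the three bounds in terms of $n$ can be improved polynomially without a faster algorithm for Boolean matrix multiplication or triangle detection. We also approximate the $(r,s)$-nucleus decomposition polynomially faster than $n^s$, for all fixed $r<s$ with $s\ge3$.

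## 1 Introduction

The truss decomposition, introduced by Cohen [9], is a standard way of finding cohesive subgraphs. It is used in community detection and as a filter in clique search, and it is a common benchmark for graph processing systems (see [7, 10]).

The usual algorithm repeatedly deletes an edge that lies in the fewest triangles. It visits every triangle and takes time $O(m^{3/2})$ [20]. One matrix product counts the triangles of all edges at once. However, each deletion may trigger the next, and one cannot afford a new product after every step. Conte, Grossi, Marino and Versari [10] asked whether approximation allows a faster algorithm. They gave two partial answers, both for the maximum trussness. The first is a $(1\pm\epsilon)$-approximation that is faster on graphs with many more triangles than edges. The second is a $(2+\epsilon)$-approximation in matrix multiplication time. To our knowledge, no truly subcubic approximation scheme was known, even for this single number.

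We give an approximation scheme for the entire decomposition that runs in matrix multiplication time. It is a black-box reduction: for constant $\epsilon$, approximating the trussness of all edges is equivalent, up to polylogarithmic factors, to deciding which edges lie in a triangle.

The algorithm samples a set of vertices, and lets each edge count only the triangles whose third vertex is sampled. Two difficulties arise. The sample may still contain too many triangles to list. Also, the subgraph that survives peeling depends on the sample, so concentration bounds do not show that its edges really lie in many triangles of that subgraph. We resolve each difficulty by a halving argument.

**The setting.** We work on a word RAM. Algorithms are randomized, and their guarantees, including running times, hold with high probability unless stated otherwise. The graph is given by its edge list and has no isolated vertices. The exception is Theorem 9, whose running time can be sublinear and which assumes constant-time access to the adjacency matrix.

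### 1.1 Our results

Let $\mathrm M(n,b)\ge n^2$ be the time needed to multiply an $n\times\lceil b\rceil$ Boolean matrix by a $\lceil b\rceil\times n$ one. Cutting the matrices into squares gives $\mathrm M(n,n/k)=\tilde O(n^\omega/k^{\omega-2})$. In the table, $T$ is the number of triangles and $t$ is the maximum trussness.

| Task | Previous work | This work |
|---|---|---|
| Truss decomposition | $O(m^{3/2})$, exact [20] | $\tilde O(\epsilon^{-3}n^\omega)$ and $\tilde O(\epsilon^{-3}m^{2\omega/(\omega+1)})$ |
| One $k$-truss | the above, and $\tilde O(m^{2\omega/(\omega+1)}k^{1/(\omega+1)})$, exact [7] | $\tilde O(\epsilon^{-2}\mathrm M(n,n/k))$ and $\tilde O\big(\epsilon^{-2}\frac{m^{2\omega/(\omega+1)}}{k^{2(\omega-1)/(\omega+1)}}\big)$ |
| Maximum trussness | $\tilde O_\epsilon(\min(1,\frac m{T+1})\,m^{3/2})$, and factor $2+\epsilon$ in $\tilde O_\epsilon(n^\omega)$ [10] | $\tilde O_\epsilon\big((\frac n{t+1})^\omega\big)$ |
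| $(r,s)$-nucleus decomposition, $s\ge3$ | $O(n^s)$, exact [15] | $O(\epsilon^{-3}n^{s-\delta})$ with $\delta=\delta(r,s)>0$ |

With the current bound $\omega\le9/4$, the decomposition takes time $\tilde O_\epsilon(\min(n^{9/4},m^{18/13}))$. An approximate $k$-truss takes time $\tilde O_\epsilon(n^2)$ once $k\ge\sqrt n$.

We do not improve the worst-case time of exact decomposition. We do compute the exact $k$-truss in time $\tilde O(n^{8/3})$ on average over any dyadic range of $k$ (Corollary 10). We make no claim that the dependence on $\epsilon$ is optimal.

### 1.2 Related work

**Algorithms.** Burkhardt, Faber and Harris [7] compute the decomposition exactly up to a given level $k$ by maintaining witnesses of a matrix product. They build on the triangle listing algorithm of Björklund et al. [6]. The table quotes the simplified form of their bound. Their running time grows with $k$, whereas ours shrinks. Conte et al. [10] sample triangles through wedges and peel the sample. Sarıyüce et al. [15] introduced the nucleus decomposition, which replaces edges and triangles by $r$-cliques and $s$-cliques. Shi, Dhulipala and Shun [17] give a parallel $(\binom sr+\epsilon)$-approximation for it that enumerates the $s$-cliques.

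We use several known techniques:

- Sampling is known to preserve core decompositions approximately [10, 11], and Lemma 1 is a version of that argument.
- Removing all low-degree nodes for logarithmically many rounds goes back to [4, 5].
- Witnesses of Boolean products are found by random isolation, as in [16].
- Tětek [18] runs matrix multiplication on vertex samples to separate heavy from light vertices, and obtains triangle counting bounds that decrease with $T$. Censor-Hillel, Even and Vassilevska Williams [8] sharpen this with rectangular products.
- Our sparse bound uses the degree split of Alon, Yuster and Zwick [2], balanced against sampling as in [18].

**Lower bounds.** A graph has positive maximum trussness exactly when it has a triangle. Conte et al. [10] derive conditional lower bounds for combinatorial approximation algorithms from the hardness of triangle detection. They also observe that blowing up the vertices scales trussness, which we use in Section 2.7.

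**Fast matrix multiplication.** We have $\omega\le9/4$ [14] and $\mathrm M(n,\sqrt n)=\tilde O(n^2)$ [3, 19]. For nuclei with $r\ge3$ we rely on the recent refutation of the hyperclique hypothesis [1, 12], in the form stated in Section 4.

### 1.3 Technical overview

**Trusses.** Sample a vertex set $S$ at rate about $1/k$. If each edge counts only the triangles whose third vertex is in $S$, the threshold $k$ becomes a polylogarithmic threshold $\theta$. This rule is not symmetric, since a triangle may count for some of its edges and not for others. It becomes symmetric when the edges are processed in three stages, according to how many endpoints they have in $S$. Each stage computes a core of an implicit hypergraph.

Call an edge light if it has $O(\theta)$ counted triangles, and heavy otherwise. Matrix products list the triangles of all light edges. At least half of the edges outside the core are light. So after logarithmically many rounds of listing and setting aside the light edges, every remaining edge is in the core. By then we have listed every triangle that peeling can destroy, and the peeling can be run on the list.

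The result lies between the $k$-truss and the $(1-\eta)k$-truss, where $\eta$ is the sampling accuracy, but it need not be a truss itself. To repair this, we keep an outer set and an inner set. Each new run lets us either shrink the outer set, or enlarge the inner set and lower the threshold slightly. One of the two choices halves the difference between the sets. When they meet, we have a truss.

**Nuclei.** When $s>r+1$, one extra vertex may lie in most of the $s$-cliques through a given $r$-clique, and vertex sampling is no longer concentrated. We instead keep an $s$-clique when random labels of its vertices have a prescribed sum. This sample is 3-wise independent and can still be searched with matrix products.

### 1.4 Notation

The graph $G=(V,E)$ has $n$ vertices and $m$ edges. The notation $\tilde O$ hides $n^{o(1)}$ factors, which are polylogarithmic except for those coming from matrix multiplication. The notation $\tilde O_\epsilon$ also hides $\mathrm{poly}(1/\epsilon)$. High probability means $1-n^{-c}$ for any desired constant $c$. We assume $n^{-O(1)}\le\epsilon\le1/2$, since smaller values already force exact answers.

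We state the definitions for hypergraphs, whose vertices we call *nodes* and whose hyperedges may be repeated. For a node set $X$ and $e\in X$, let $d_X(e)$ be the number of hyperedges that contain $e$ and lie inside $X$. For a real $x>0$, the set $X$ is *$x$-cohesive* if $d_X(e)\ge x$ for all $e\in X$.

A union of $x$-cohesive sets is $x$-cohesive. Hence $X$ has a largest $x$-cohesive subset, its *core* $C_x(X)$. We omit $X$ when it is the set of all nodes. The core is obtained by *peeling*, that is, by repeatedly deleting a node of degree less than $x$. Let $\tau(e)$ be the largest integer $k\ge1$ with $e\in C_k$, or $0$ if there is none.

We use three notions of approximation.

- An *$\eta$-sandwich* for $(X,x)$ is a set $F$ with $C_x(X)\subseteq F\subseteq C_{(1-\eta)x}(X)$.
- An *$\epsilon$-approximate $k$-core* is a $(1-\epsilon)k$-cohesive set that contains $C_k$.
- An *$\epsilon$-approximate decomposition* is an integer labeling $\hat\tau$ with $(1-\epsilon)\tau\le\hat\tau\le\tau$ such that $\{e:\hat\tau(e)\ge k\}$ is $k$-cohesive for every $k\ge1$.

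Trusses are the cores of the hypergraph whose nodes are the edges of $G$ and whose hyperedges are its triangles. For $X\subseteq E$, the *apexes* of an edge $uv$ are the vertices of $A_X(uv)=\{w:uw,vw\in X\}$. Thus $d_X(e)=|A_X(e)|$.

## 2 Truss decomposition in dense graphs

All matrix multiplications in our approximation algorithms serve one operation. Given $X\subseteq E$ and $B\subseteq V$, the *test* $(X,B)$ reports, for every $e\in X$, whether $A_X(e)$ meets $B$. It takes time $O(\mathrm M(n,|B|))$. We first use tests to compute a sandwich, and then turn sandwiches into trusses.

### 2.1 Sampling the apexes

Fix $X\subseteq E$, $x\ge1/2$ and $0<\eta\le1/2$. For a sufficiently large constant $c_0$, put
$$p=\min\Big(1,\frac{c_0\ln n}{\eta^2x}\Big),\qquad \theta=(1-\eta/2)\,px .$$
Let $S$ contain each vertex independently with probability $p$. The *sampled truss* is the largest $F\subseteq X$ such that $|A_F(e)\cap S|\ge\theta$ for all $e\in F$. It exists because this property is preserved under unions.

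**Lemma 1.** *With high probability, the sampled truss is an $\eta$-sandwich for $(X,x)$.*

*Proof.* If $p=1$, then $F=C_{(1-\eta/2)x}(X)$ and the claim holds. Assume $p<1$.

Each $e\in C_x(X)$ has at least $x$ apexes with respect to $C_x(X)$. By the Chernoff bound, fewer than $\theta$ of them are sampled with probability at most $\exp(-\eta^2px/8)=n^{-c_0/8}$. If this happens for no edge, then $C_x(X)\subseteq F$.

Now fix, independently of $S$, an order in which peeling at threshold $(1-\eta)x$ deletes edges from $X$. Let $Z_e$ be the set of edges present just before $e$ is deleted. Then $|A_{Z_e}(e)|<(1-\eta)x$. By the Chernoff bound, $|A_{Z_e}(e)\cap S|\ge\theta$ has probability at most $n^{-c_0/8}$. Suppose that it holds for no deleted edge. If $F$ contains a deleted edge, let $e$ be the first one. Then $F\subseteq Z_e$, so $|A_F(e)\cap S|<\theta$, a contradiction. Hence $F\subseteq C_{(1-\eta)x}(X)$.

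A union bound over at most $2m$ events completes the proof. ∎

### 2.2 Computing a core from the light nodes

In this subsection, the hypergraph has $M\ge1$ nodes and its hyperedges have size at most $b$.

**Lemma 2.** *Let $Y\subseteq X$, and suppose that $Z=Y\setminus C_\theta(X)$ is nonempty. Then fewer than half of the nodes $e\in Z$ have $d_Y(e)>2b\theta$.*

*Proof.* Peel $X$ at threshold $\theta$. Charge each hyperedge that lies inside $Y$ and meets $Z$ to its first deleted node. That node belongs to $Z$, and the hyperedge is intact just before the node is deleted. So each node is charged fewer than $\theta$ times. It follows that $\sum_{e\in Z}d_Y(e)<b\theta|Z|$, which gives the claim. ∎

A *$D$-listing* of a node set $Y$ does the following for each $e\in Y$. If $d_Y(e)>D$, it reports $e$ as *heavy*. Otherwise it reports $e$ as *light* and lists the hyperedges inside $Y$ that contain $e$.

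> **Algorithm 1:** Compute the core $C_\theta$
> 1. Let $D=\lceil2b\theta\rceil$, let $Y$ be the set of all nodes, and let $\mathcal L=\emptyset$.
> 2. Repeat $\lfloor\log_2M\rfloor+1$ times: compute a $D$-listing of $Y$, add the listed hyperedges to the set $\mathcal L$, and remove the light nodes from $Y$.
> 3. Start from the set of all nodes. While some remaining node outside $Y$ lies in fewer than $\theta$ intact hyperedges of $\mathcal L$, delete it.
> 4. Return the remaining nodes.

**Lemma 3.** *Algorithm 1 returns $C_\theta$. For constant $b$, it takes time $\tilde O(DM)$ apart from the listings.*

*Proof.* By Lemma 2, each round at least halves $|Y\setminus C_\theta|$. So $Y\subseteq C_\theta$ after step 2.

Consider a hyperedge that does not lie inside the final $Y$. It is listed in the first round that removes one of its nodes. Therefore step 3 uses the true degree of every node outside $Y$, and it never deletes a node of $C_\theta$. When it stops, all remaining nodes outside $Y$ have degree at least $\theta$. So do the nodes of $Y$, because $Y\subseteq C_\theta$ and all of $C_\theta$ remains. The output is thus a $\theta$-cohesive set containing $C_\theta$, so it equals $C_\theta$.

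Each node is reported light at most once, so $|\mathcal L|\le DM$. Step 3 takes linear time with degree counters and a queue. ∎

### 2.3 Listing the light nodes

We state the listing procedure abstractly, because Section 4 uses it again. Let $W_1,\dots,W_M$ be subsets of a universe $U$, with $M,|U|\le n^{O(1)}$. Assume that membership in each $W_a$ can be checked in time $\tilde O(1)$. A *test* of $B\subseteq U$ reports, for all $a$, whether $W_a$ meets $B$.

**Lemma 4.** *Let $1\le D\le n^{O(1)}$ be an integer. With high probability, we can identify and list all sets $W_a$ of size at most $D$, using $O(D\log^2n)$ tests and $\tilde O(D(M+|U|))$ additional time. Every tested set is contained in a sample that includes each element of $U$ independently with probability $1/(2D)$.*

*Proof.* Draw two independent batches of $\Theta(D\log n)$ such samples. For any fixed element $w$ and any fixed set of at most $D$ other elements, a sample contains $w$ and avoids that set with probability at least $1/(4D)$. So with high probability some sample of a batch does so.

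Number the elements of $U$ with $O(\log n)$ bits. For each sample $B$ of the first batch and each bit position, test the set of elements of $B$ that have a 1 in that position. If $W_a\cap B=\{w\}$, the answers for $a$ spell the number of $w$. Check each number spelled in this way for membership in $W_a$, and let $L_a\subseteq W_a$ be the set of elements found.

Now test each sample of the second batch. Declare $W_a$ large if $|L_a|>D$, or if some sample of the second batch avoids $L_a$ but meets $W_a$. Otherwise output $L_a$.

If $|W_a|\le D$, then the first batch isolates each element of $W_a$. Hence $L_a=W_a$, and the set is not declared large. If $|W_a|>D\ge|L_a|$, fix some $w\in W_a\setminus L_a$. Some sample of the second batch contains $w$ and avoids $L_a$, so the set is declared large.

With high probability each element lies in $O(\log n)$ samples. The samples that avoid a set $L_a$ of size at most $D$ can therefore be found in time $\tilde O(D)$. ∎

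### 2.4 Computing the sampled truss

The *rank* of an edge is the number of its endpoints in $S$. Let $E_j$ be the set of edges of $X$ of rank $j$. Consider a triangle with exactly $j+1$ vertices in $S$. The edges opposite to these vertices have rank $j$, and they are exactly the edges for which the triangle counts. Its other edges have rank $j+1$.

Given $F_{j+1}\subseteq E_{j+1}$, define a hypergraph $H_j$ with node set $E_j$. It has one hyperedge for each triangle of $E_j\cup F_{j+1}$ with exactly $j+1$ vertices in $S$. This hyperedge consists of the rank-$j$ edges of the triangle. For $e\in Y\subseteq E_j$, we then have a bijection
$$\{\text{hyperedges of }H_j\text{ inside }Y\text{ that contain }e\}\ \longleftrightarrow\ A_{Y\cup F_{j+1}}(e)\cap S. \tag{1}$$

> **Algorithm 2:** Compute an $\eta$-sandwich for $(X,x)$
> 1. Sample $S$ as in Section 2.1, and let $F_3=\emptyset$.
> 2. For $j=2,1,0$, compute the $\theta$-core $F_j$ of $H_j$ by Algorithm 1 with $b=3$. Obtain each listing by applying Lemma 4 to the sets on the right side of (1), with universe $S$.
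> 3. Return $F_2\cup F_1\cup F_0$.

**Proposition 5.** *With high probability, Algorithm 2 returns the sampled truss, and this set is an $\eta$-sandwich for $(X,x)$. Let $L=\min(x,\eta^{-2})$. The algorithm makes $\tilde O(L)$ tests and takes $\tilde O(Lm)$ additional time. Each tested vertex set is contained in a sample that includes each vertex independently with probability at most $1/(6x)$.*

*Proof.* Let $F$ be the sampled truss. By (1), every edge of $F_2\cup F_1\cup F_0$ has at least $\theta$ sampled apexes with respect to this union. So the union is contained in $F$.

For the converse, we show $F\cap E_j=F_j$ by downward induction, starting from $E_3=F_3=\emptyset$. If $F\cap E_{j+1}=F_{j+1}$, then (1) shows that $F\cap E_j$ is $\theta$-cohesive in $H_j$. Hence $F\cap E_j\subseteq F_j$. The algorithm therefore returns $F$, and Lemma 1 applies.

There are $O(\log n)$ listings, each with $D=\lceil6\theta\rceil=\tilde O(L)$. A test in the sense of Lemma 4 is a test $(Y\cup F_{j+1},B)$. Since $D\ge3px$, each sample drawn from $S$ is distributed as an independent sample of $V$ at rate $p/(2D)\le1/(6x)$. ∎

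### 2.5 Making the output cohesive

An edge of a sandwich has many triangles in $C_{(1-\eta)x}(X)$, but these triangles may use edges outside the sandwich. Deleting such an edge can start a new cascade. The following reduction avoids the cascade. It works in any hypergraph with $M\ge1$ nodes.

> **Algorithm 3:** Compute an $\epsilon$-approximate $k$-core
> 1. Let $\ell=\lfloor\log_2M\rfloor+1$ and $\eta=\epsilon/\ell$. Let $X$ be the set of all nodes, $I=\emptyset$ and $x=k$.
> 2. While $I\ne X$:
>    - Compute an $\eta$-sandwich $F$ for $(X,x)$, using fresh randomness.
>    - If $|F\setminus I|\le|X\setminus I|/2$, set $X\leftarrow F$.
>    - Otherwise, set $I\leftarrow F$ and $x\leftarrow(1-\eta)x$.
> 3. Return $X$.

**Lemma 6.** *If all sandwiches are correct, Algorithm 3 stops after at most $\ell$ iterations and returns an $\epsilon$-approximate $k$-core. Throughout, $x\in[(1-\epsilon)k,k]$.*

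*Proof.* We maintain the invariant
$$I\subseteq C_x(X)\quad\text{and}\quad C_k\subseteq X.$$
It holds initially. It implies $I\subseteq F\subseteq X$. Since $x\le k$, it also implies $C_k\subseteq C_x(X)\subseteq F$.

Suppose that we set $X\leftarrow F$. The set $C_x(X)$ is an $x$-cohesive subset of $F$, so $C_x(F)=C_x(X)$ and the invariant is preserved. In the other case it is preserved because $F\subseteq C_{(1-\eta)x}(X)$.

The sets $F\setminus I$ and $X\setminus F$ partition $X\setminus I$, and the algorithm keeps a smallest one as the new difference. So $I=X$ after at most $\ell$ iterations. At that point $X\subseteq C_x(X)$, which means that $X$ is $x$-cohesive. Finally, $x\ge(1-\eta)^\ell k\ge(1-\epsilon)k$. ∎

**Lemma 7.** *If all degrees are at most $n^{O(1)}$, an $\epsilon$-approximate decomposition can be obtained from $O(\epsilon^{-1}\log n)$ many $(\epsilon/2)$-approximate cores.*

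*Proof.* Let $k_0=1$ and $k_{i+1}=\lfloor(1+\epsilon/2)k_i\rfloor+1$, up to the bound on the degrees. Let $X_i$ be an $(\epsilon/2)$-approximate $k_i$-core. Define $\hat\tau(e)$ as the maximum of $\lceil(1-\epsilon/2)k_i\rceil$ over all $i$ with $e\in X_i$, or as $0$ if there is no such $i$.

Degrees are integers, so $\{e:\hat\tau(e)\ge k\}$ is a union of $k$-cohesive sets. It is therefore $k$-cohesive, which also gives $\hat\tau\le\tau$. If $k_i\le\tau(e)<k_{i+1}$, then $e\in X_i$ and $\tau(e)\le(1+\epsilon/2)k_i$. Hence $\hat\tau(e)\ge(1-\epsilon)\tau(e)$. ∎

**Theorem 8.** *For $1\le k\le n$, an $\epsilon$-approximate $k$-truss can be computed in time $\tilde O(\min(k,\epsilon^{-2})\cdot\mathrm M(n,n/k))$. An $\epsilon$-approximate truss decomposition can be computed in time $\tilde O(\epsilon^{-3}n^\omega)$.*

*Proof.* Run Algorithm 3, with Algorithm 2 supplying the sandwiches. We have $\eta=\Omega(\epsilon/\log n)$ and $k/2\le x\le k$. By Proposition 5 there are $\tilde O(\min(k,\epsilon^{-2}))$ tests. With high probability each tested set has $O(n/k+\log n)$ vertices, so each test takes time $\tilde O(\mathrm M(n,n/k))$. This dominates the additional time. The second claim follows from Lemma 7. ∎

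### 2.6 Maximum trussness and exact trusses

To decide whether a truss is empty, the first stage of Algorithm 2 is enough. That stage reads only the subgraph induced by $S$.

**Theorem 9.** *Let $t=\max_e\tau(e)$. Given access to the adjacency matrix, we can compute $\hat t\in[(1-\epsilon)t,t]$ in time $\tilde O_\epsilon((n/(t+1))^\omega)$, without knowing $t$ in advance.*

*Proof.* Let $\eta=\epsilon/2$. To *probe* a value $x\le n$, run Algorithm 2 on $(E,x)$ only until $F_2$ is known, and accept if $F_2\ne\emptyset$.

An edge of rank $j<2$ in the sampled truss has a sampled apex, because $\theta>0$. The resulting triangle contains an edge of rank $j+1$ of the sampled truss. So the sampled truss is nonempty exactly when $F_2$ is. By Lemma 1, the probe accepts if $t\ge x$ and rejects if $t<(1-\eta)x$.

With high probability $|S|=\tilde O_\epsilon(n/x)$. We can generate $S$ in time proportional to this bound by skipping geometrically distributed numbers of vertices. The probe makes $\tilde O_\epsilon(1)$ tests in $G[S]$, so it takes time $\tilde O_\epsilon((n/x)^\omega)$.

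Probe $x=n,(1-\eta)n,(1-\eta)^2n,\dots$ in turn. If a probe with $x\le1$ rejects, then $t=0$ and we return $0$. Otherwise we return $(1-\eta)x$ for the first accepted $x$. This value satisfies $(1-\eta)x\le t<x/(1-\eta)$, so the output lies in $[(1-\eta)^2t,t]$. There are $O(\epsilon^{-1}\log n)$ probes, and each has $x=\Omega(t+1)$. ∎

**Corollary 10.** *There is an algorithm that computes the exact $k$-truss and has the following guarantee. For every graph and every integer $1\le K\le n/2$, its running time, averaged over $k\in\{K,\dots,2K\}$, is $\tilde O(n^{8/3})$.*

*Proof.* Compute an $\epsilon$-approximate $k$-truss $X$ with $\epsilon=n^{-1/3}$. Since $\mathrm M(n,\sqrt n)=\tilde O(n^2)$, we have $\mathrm M(n,n/k)=\tilde O(n^2+n^{5/2}/k)$. Theorem 8 therefore takes time $\tilde O(n^{8/3})$.

Compute all degrees $d_X(e)$ with one integer matrix product. Then peel $X$ at threshold $k$, spending $O(n)$ time per deleted edge. A deleted edge satisfies $0<k-\tau(e)\le\epsilon k\le2\epsilon K$. So each edge is deleted for at most $2\epsilon K$ values of $k$, and the deletions cost $O(\epsilon mn)=O(n^{8/3})$ on average. ∎

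### 2.7 Optimality

The algorithms of Theorem 8 use Boolean matrix multiplication as a black box. The next proposition gives the converse reduction, for every $k$ and every approximation factor. The case $k=1$ covers the full decomposition.

**Proposition 11.** *Let $1\le k\le n$ be an integer. A Boolean product of shape $n\times\lceil n/k\rceil\times n$ reduces in time $O(n^2)$ to finding an edge set $F$ with $C_k\subseteq F\subseteq C_1$ in a graph with at most $4n$ vertices.*

*Proof.* Let the matrices be $P$ and $Q$. Take a complete bipartite graph between vertices $u_1,\dots,u_n$ and $v_1,\dots,v_n$. For each middle index $l$, add a clique on $k$ new vertices. Join all of them to $u_i$ if $P_{il}=1$, and to $v_j$ if $Q_{lj}=1$.

If entry $(i,j)$ of the product is 1, then $u_iv_j$ lies in a clique on $k+2$ vertices, so it belongs to $C_k$. Otherwise it lies in no triangle. Thus the entry is 1 exactly when $u_iv_j\in F$. ∎

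**Proposition 12.** *Suppose that an algorithm approximates the maximum trussness within some finite factor, and that it takes time at most $f(n,t)$ whenever the maximum trussness is at least $t$. Then, for every integer $t\ge1$, a triangle in an $N$-vertex graph given by its adjacency matrix can be detected in time $O(f(Nt,t))$.*

*Proof.* Replace each vertex by $t$ copies and each edge by a complete bipartite graph. Adjacency queries to the new graph take constant time. Its maximum trussness is $0$ if the original graph is triangle-free, and at least $t$ otherwise. Run the algorithm for $f(Nt,t)$ steps, and report a triangle if it returns a positive value. ∎

In particular, fix $0\le a<1$. A polynomial improvement of the bound $(n/t)^\omega$ for graphs of maximum trussness at least $t=n^a$ would detect triangles in time $N^{\omega-\Omega(1)}$.

## 3 Truss decomposition in sparse graphs

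For sparse graphs, only the implementation of the tests changes. A nonempty $k$-truss has at least $k+2$ vertices of degree at least $k+1$. We may therefore assume $k\le\sqrt{2m}$, and return the empty set otherwise.

### 3.1 Implementing the tests

**Lemma 13.** *Let $1\le k\le\sqrt{2m}$, and let $B_0$ contain each vertex independently with probability at most $1/k$. With high probability, every test $(X,B)$ with $B\subseteq B_0$ can be performed in time $\tilde O(m^{2\omega/(\omega+1)}/k^{2(\omega-1)/(\omega+1)})$.*

*Proof.* Put $N=m^{2/(\omega+1)}k^{(\omega-3)/(\omega+1)}$ and $\Delta=m/N$. The bound on $k$ gives $N=\Omega(k)$. Call a vertex *low* if its degree in $G$ is at most $\Delta$, and *high* otherwise. There are at most $2N$ high vertices. We treat three cases. The estimates in each are Chernoff bounds that involve only $G$ and $B_0$, so they hold for all $X$ and $B$ at once.

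*The edge has a low endpoint $u$.* Scan the neighbors of $u$ in $B$, of which there are $O(\Delta/k+\log n)$. Including the preparation of these lists, the total time is $\tilde O(m+m\Delta/k)$.

*The apex is low.* For each low $w\in B$, go through all pairs of neighbors of $w$. The sum of $\deg(w)^2$ over low $w\in B_0$ has mean at most $2m\Delta/k$, and its terms are at most $\Delta^2=O(m\Delta/k)$. So the time is $\tilde O(m\Delta/k)$.

*All three vertices are high.* The set $B_0$ contains $O(N/k+\log n)$ high vertices. One rectangular product handles this case in time $\tilde O(k^2(N/k)^\omega)$.

By the choice of $N$,
$$\frac{m\Delta}k=\frac{N^\omega}{k^{\omega-2}}=\frac{m^{2\omega/(\omega+1)}}{k^{2(\omega-1)/(\omega+1)}},$$
and this quantity is $\Omega(m)$. ∎

**Theorem 14.** *For $1\le k\le\sqrt{2m}$, an $\epsilon$-approximate $k$-truss can be computed in time*
$$\tilde O\Big(\min(k,\epsilon^{-2})\cdot\frac{m^{2\omega/(\omega+1)}}{k^{2(\omega-1)/(\omega+1)}}\Big).$$
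*An $\epsilon$-approximate truss decomposition can be computed in time $\tilde O(\epsilon^{-3}m^{2\omega/(\omega+1)})$.*

*Proof.* Use the algorithm of Theorem 8. By Proposition 5, each tested set lies in a sample of rate at most $1/(6x)\le1/k$, so Lemma 13 applies. ∎

### 3.2 Optimality

The *all-edges triangle problem* asks which edges of a graph lie in a triangle. Approximate truss decomposition is equivalent to it at every edge density. Any faster algorithm for one of the two problems therefore carries over to the other.

**Proposition 15.** *An $\epsilon$-approximate truss decomposition solves the all-edges triangle problem. Conversely, it can be computed from $\epsilon^{-3}\,\mathrm{polylog}(n)$ instances of that problem, each with at most $3n$ vertices and $6m$ edges, in $\epsilon^{-3}m\,\mathrm{polylog}(n)$ additional time.*

*Proof.* An edge lies in a triangle exactly when $\hat\tau(e)>0$. For the converse, it is enough to implement a test $(X,B)$. Take two copies of $V$ and one copy of $B$. Join two vertices in different copies when the corresponding pair is in $X$. An edge between the two copies of $V$ lies in a triangle exactly when the original edge has an apex in $B$. ∎

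## 4 Nucleus decomposition

Fix $1\le r<s$ with $s\ge3$, and let $b=\binom sr$. The nodes are now the $r$-cliques of $G$. Each $s$-clique gives one hyperedge, consisting of its $b$ subsets of size $r$. We identify the $s$-clique with this hyperedge. The values $\tau(R)$ are the $(r,s)$-nucleus numbers. We approximate these numbers and do not consider the division of nuclei into connected parts.

The *$g$-wise product* of Boolean arrays $A_1,\dots,A_g$, each indexed by $[N]^g$, is
$$P(i_1,\dots,i_g)=\bigvee_{j\in[N]}\ \bigwedge_{l=1}^gA_l(i_1,\dots,i_{l-1},j,i_{l+1},\dots,i_g).$$
Let $\gamma_g\ge g$ be such that this product can be computed in time $N^{\gamma_g+o(1)}$. We may take $\gamma_2=\omega$. Alman, Li, Pant, Pratt and Williams [1] show that we may take $\gamma_g<g+1$ for every $g$. Put
$$g=\max(2,r),\qquad h=\lfloor s/(g+1)\rfloor\ge1,\qquad \beta=s-h(g+1-\gamma_g)<s .$$

### 4.1 Sampling and listing cliques

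Let $q$ be a power of two. Choose independent uniform labels $\varphi(v)\in\mathbb F_2^{\log_2q}$ for $v\in V$, and a uniform target $z$ in the same space. The resulting *$q$-sample* consists of the $s$-cliques $K$ with $\sum_{v\in K}\varphi(v)=z$.

Each clique is sampled with probability $1/q$, and these events are 3-wise independent, by the standard argument for linear hashing. Append a 1 to the indicator vector of each clique. Over $\mathbb F_2$, a sum of one or three such vectors has last coordinate 1, and a sum of two distinct ones is nonzero. So any three distinct vectors are linearly independent.

**Lemma 16.** *Let $Y$ be a set of $r$-cliques. A $D$-listing of $Y$ in the hypergraph formed by an independently drawn $q$-sample can be computed in expected time $\tilde O(Dn^\beta)$.*

*Proof.* Represent a pair $R\subset K$ by the tuple $(v_1,\dots,v_s)$ that lists $R$ in increasing order and then $K\setminus R$ in increasing order. A tuple represents such a pair, with $K$ an $s$-clique inside $Y$, exactly when it satisfies a fixed list of constraints. These concern order, adjacency and membership in $Y$, and each involves at most $g$ positions.

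Call the first $s-h$ entries the *prefix*. Since $s-h\ge gh\ge r$, the prefix determines $R$. For each prefix $a$, let $W_a\subseteq V^h$ be the set of completions that satisfy all constraints and give a sampled clique. Apply Lemma 4 to these $n^{s-h}\le n^\beta$ sets. A node $R$ is light exactly when none of its prefixes has a large set and their lists have total length at most $D$. It remains to implement a test of $B\subseteq V^h$ in expected time $\tilde O(n^\beta)$.

We group the positions as Nešetřil and Poljak do [13]. Enumerate the first $s-(g+1)h$ entries. Split the other positions into $g+1$ consecutive groups of size $h$, so that each group has $N=n^h$ possible values. Restrict the last group to $B$. Divide the values of each group into *classes* according to the sum of their labels.

Suppose that $q\le N$. Cut each class into blocks of size at most $\lceil N/q\rceil$, which gives at most $2q$ blocks per group. Consider a choice of one block per group for which the total label sum, including the enumerated entries, is $z$. Every constraint misses some group. If it misses a group $l\le g$, we encode it in the array $A_l$. Otherwise it misses the last group, and we check it directly on the prefix. So one $g$-wise product handles this choice of blocks.

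The blocks of the first $g$ groups determine the class of the last, so these choices are easy to enumerate. Their expected number, over the choice of $z$, is at most $(2q)^{g+1}/q$. Since $\gamma_g\ge g$, the expected time is
$$\tilde O\big(q^g(N/q)^{\gamma_g}\big)=\tilde O(N^{\gamma_g}).$$

If $q>N$, go through the $N^g$ values of the first $g$ groups. For each, scan the one class of the last group that gives the sum $z$. Its expected size is at most $N/q<1$.

In both cases the expected total is $\tilde O(n^{s-(g+1)h}N^{\gamma_g})=\tilde O(n^\beta)$. ∎

### 4.2 Computing the decomposition

**Lemma 17.** *Let $X$ be a set of $r$-cliques and let $1/2\le x\le n^s$. An $\eta$-sandwich for $(X,x)$ can be computed with high probability in expected time $\tilde O(\eta^{-2}n^\beta)$.*

*Proof.* Let $q$ be the largest power of two that is at most $\max(1,\eta^2x/160)$. If $q=1$, then $x<320/\eta^2$ and every clique is sampled. In that case Algorithm 1 and Lemma 16 give $C_x(X)$ exactly. Otherwise, put $\lambda=x/q$, which lies in $[160/\eta^2,320/\eta^2)$.

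*Layers.* Let $Y_0=X$. Given $Y_i$, compute $\lceil4b\lambda\rceil$-listings of $Y_i$ for $\Theta(\log n)$ fresh $q$-samples. Let $Y_{i+1}$ consist of the nodes reported heavy in a majority of them.

By Chebyshev's inequality, a node with $d_{Y_i}(R)\le2bx$ is heavy in one listing with probability at most $1/4$. Likewise, a node with $d_{Y_i}(R)\ge8bx$ is light with probability at most $1/4$. So with high probability, all nodes of $Y_{i+1}$ have $d_{Y_i}(R)>2bx$, and all nodes of $Y_i\setminus Y_{i+1}$ have $d_{Y_i}(R)<8bx$. By Lemma 2, after $O(\log n)$ rounds we reach a set $Y_*\subseteq C_x(X)$. From now on we regard the layers as fixed.

Let $K$ be an $s$-clique inside $X$ but not inside $Y_*$. Its *level* is the largest $i$ such that $K$ lies inside $Y_i$. Its *owner* is its lexicographically first node in $Y_i\setminus Y_{i+1}$.

*One experiment.* Draw a fresh $q$-sample, and compute a $\lceil16b\lambda\rceil$-listing of every $Y_i$. *Record* a sampled clique of level $i$ if its owner is light in the listing of $Y_i$. All recorded cliques appear in these listings.

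Condition on a clique $K$ of level $i$ being sampled. The other cliques inside $Y_i$ that contain its owner are then sampled pairwise independently, and the expected number sampled is at most $8b\lambda$. The clique $K$ goes unrecorded only if this number is at least $16b\lambda$. By Chebyshev's inequality, that has probability at most $1/\lambda$.

Now fix a family $\mathcal F$ of at most $x+1$ cliques, each inside $X$ but not inside $Y_*$. The number of its sampled cliques has mean $|\mathcal F|/q\le2\lambda$ and variance at most $2\lambda$. The expected number that are sampled but not recorded is at most 2. Let $J$ be the number that are recorded. Applying Chebyshev's and Markov's inequalities, each with deviation $\eta\lambda/4$, we get
$$\Pr\big[\,|qJ-|\mathcal F||\ge\eta x/2\,\big]\le\frac{32}{\eta^2\lambda}+\frac8{\eta\lambda}\le\frac14. \tag{2}$$

*Peeling.* Run an odd number $\Theta(\log n)$ of independent experiments. For $Z\subseteq X$ and $R\in Z\setminus Y_*$, count in each experiment the recorded cliques inside $Z$ that contain $R$. Let $\hat d_Z(R)$ be $q$ times the median of these counts. It is monotone in $Z$. Start from $Z=X$, and repeatedly delete a node $R\notin Y_*$ with $\hat d_Z(R)<(1-\eta/2)x$. Return the remaining set $F$.

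We apply (2) to two kinds of families, both chosen independently of the experiments.

- For $R\in C_x(X)\setminus Y_*$, take $\lceil x\rceil$ cliques inside $C_x(X)$ that contain $R$.
- For $R\in X\setminus C_{(1-\eta)x}(X)$, take all cliques inside $Z_R$ that contain $R$. Here $Z_R$ is the set present just before $R$ is deleted in a fixed exact peeling of $X$ at threshold $(1-\eta)x$.

In both cases $R\notin Y_*$, so (2) applies. With high probability, the median estimate of every such family has error less than $\eta x/2$.

The first kind of family shows that no node of $C_x(X)$ is ever deleted. Suppose that $F\not\subseteq C_{(1-\eta)x}(X)$, and let $R$ be the first node of $F$ deleted by the exact peeling. Then $F\subseteq Z_R$, and the second kind of family gives $\hat d_F(R)\le\hat d_{Z_R}(R)<(1-\eta/2)x$. This contradicts the stopping rule. So $F$ is an $\eta$-sandwich.

*Time.* We compute $O(\log^2n)$ listings, each with $D=O(\eta^{-2})$. They contain $\tilde O(\eta^{-2}n^r)$ cliques in total, and the peeling spends $\tilde O(1)$ time on each. Since $r\le\beta$, the bound follows from Lemma 16. ∎

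**Theorem 18.** *For fixed $1\le r<s$ with $s\ge3$, an $\epsilon$-approximate $(r,s)$-nucleus decomposition can be computed with high probability in expected time $\tilde O(\epsilon^{-3}n^\beta)$, where $\beta<s$. For $r\le2$, the exponent is $\beta=s-(3-\omega)\lfloor s/3\rfloor$.*

*Proof.* Enumerate the $r$-cliques in time $O(n^r)$. Apply Lemmas 6 and 7, stopping Algorithm 3 after at most $\ell$ iterations. This requires $O(\epsilon^{-1}\log^2n)$ sandwiches with $\eta=\Omega(\epsilon/\log n)$, which Lemma 17 supplies. ∎
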